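\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Copies of $C(K)$ in Bochner spaces]
{Copies of $C(K)$ in spaces of Bochner integrable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Banach space and $1\le p<\infty$. We prove that $L_p(\mu,X)$
contains a copy of $C[0,1]$ only if $X$ does. The same holds with $[0,1]$
replaced by any infinite compact metric space; the case of a convergent
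sequence is Kwapie\'n's theorem on $c_0$. The main step is to show that an
operator from $C(\Delta)$ into $L_1(\mu,X)$, where $\Delta$ is the Cantor set,
is dominated by a single integrable function on some isometric copy of
$C(\Delta)$. As an application, if $\mu$ is a probability that is not purely
atomic, then $L_p(\mu,X)$ contains a complemented copy of $C[0,1]$ if and only
if $X$ contains a copy of $C[0,1]$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space and $(\Omega,\Sigma,\mu)$ a complete
probability space. We write $L_p(\mu,X)$ for the space of Bochner
$p$-integrable functions with values in $X$. By a copy of a Banach space $Y$
we mean a subspace isomorphic to $Y$. The Cantor group $\{0,1\}^{\N}$ is
denoted by $\Delta$ and its Haar measure by $\lambda$.

Several classical spaces can occur in $L_p(\mu,X)$, $1\le p<\infty$, only if
they already occur in $X$. Kwapie\'n \cite{Kw} proved this for $c_0$,
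completing work of Hoffmann-J{\o}rgensen \cite{HJ}; see also \cite{B1}.
Pisier \cite{P} and Bourgain \cite{B2} proved it for $\ell_1$ when $p>1$, and
Mendoza \cite{M} for $\ell_\infty$. This paper deals with the corresponding
question for the universal separable space: \emph{if $L_p(\mu,X)$ contains a
copy of $C[0,1]$, must $X$ contain one?} To our knowledge the question goes
back to Diestel \cite{D}; see \cite{CM} and \cite[Section~5]{Rod} for this
circle of problems. The results just quoted show that such an $X$ contains
$c_0$ and, if $p>1$, also $\ell_1$. We know of no earlier answer for $C[0,1]$,
or for any separable infinite-dimensional $C(K)$ space other than $c_0$.

We show that the answer is positive for all these spaces. That is,
\emph{for every infinite compact metric space $K$ and $1\le p<\infty$, the
space $L_p(\mu,X)$ contains a copy of $C(K)$ if and only if $X$ does.}

Our approach is the one used by Randrianantoanina \cite{Ra}, following
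Talagrand \cite{T}, for complemented copies of $\ell_1$ in spaces of vector
measures. There, vector measures dominated by one probability are replaced by
their weak*-densities. An operator is then replaced by a family of operators
indexed by the points of $\Omega$ \cite[Proposition~2.4]{Ra}, and the problem
is decided at a single point. The obstacle in our setting is that an operator
from $C(K)$ into $L_1(\mu,X)$ need not be dominated. For $c_0$ one gets around
this by putting random signs on the unit vector basis, but $C[0,1]$ does not
embed in any space with an unconditional basis. We show that domination can
always be achieved on a smaller copy of $C(K)$.

Section~2 collects what we need about weak*-densities and trees. Section~3
contains the domination theorem. In Section~4 we combine it with a theorem of
Rosenthal to treat $C[0,1]$, in the wider setting of K\"othe--Bochner spaces,
and we characterize the presence of complemented copies. In Section~5 we treat
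countable compact spaces.

For standard facts we refer to \cite{CM}, \cite{LT} and \cite{R2}.

\section{Preliminaries}

For $f:\Omega\to X$ we denote by $|f|$ the function
$\omega\mapsto\|f(\omega)\|$, and we put $\|f\|_1=\int|f|\,d\mu$.
A \emph{K\"othe space} is a Banach lattice $E$ that is an ideal of
$L_0(\mu)$ and satisfies $L_\infty(\mu)\subset E\subset L_1(\mu)$, with
continuous inclusions. The space $E(X)$ consists of the strongly measurable
$f:\Omega\to X$ with $|f|\in E$, normed by $\|f\|=\|\,|f|\,\|_E$. It contains
$X$ as the constant functions. A K\"othe space that is not order continuous
contains a copy of $\ell_\infty$ \cite[1.a.7, 1.a.8]{LT}.

For $L_p$ spaces with $p<\infty$, working with a probability is no
restriction. A separable subspace is carried by a $\sigma$-finite part of the
measure, and one can then change the density.

We use the following theorems on $C(K)$ spaces; all are presented in
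\cite{R2}. To keep $\omega$ for points of $\Omega$, we write $\omega_0$ for
the first infinite ordinal.

\begin{prop}\label{known}
Let $K$ be an infinite compact metric space.
\begin{itemize}
\item[(i)] {\rm(Milutin)} If $K$ is uncountable, then $C(K)$ is isomorphic to
$C(\Delta)$.
\item[(ii)] {\rm(Mazurkiewicz--Sierpi\'nski)} For each countable ordinal
$\beta$ there is, up to homeomorphism, exactly one countable compact space
$K_\beta$ whose $\beta$-th derived set is a single point.
\item[(iii)] {\rm(Bessaga--Pe{\l}czy\'nski)} If $K$ is countable, then $C(K)$
and its closed hyperplanes are isomorphic to $C(K_\beta)$, where
$\beta=\omega_0^\alpha$ for some countable ordinal $\alpha\ge0$.
\item[(iv)] {\rm(Rosenthal \cite{R1})} If $S:C(\Delta)\to X$ is an operator
and $S^*(X^*)$ is not norm separable, then $S$ is an isomorphism on some copy
of $C(\Delta)$.
\end{itemize}
\end{prop}

Fix a lifting $\rho$ of $L_\infty(\mu)$ \cite{IT}. A functional
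$\varphi\in L_1(\mu,X)^*$ corresponds to an $X^*$-valued measure whose
variation is at most $\|\varphi\|\mu$. As in \cite{T,Ra}, its
\emph{weak*-density} $g:\Omega\to X^*$ is defined by
$$g(\omega)(y)=\rho\Big(\frac{d\varphi_y}{d\mu}\Big)(\omega),
\qquad\text{where }\varphi_y(A)=\varphi(\chi_Ay).$$
It satisfies $\|g(\omega)\|\le\|\varphi\|$ for all $\omega$, and
$\varphi(f)=\int\langle g(\omega),f(\omega)\rangle\,d\mu(\omega)$ for all
$f\in L_1(\mu,X)$.

\begin{definition}
An operator $S:Y\to L_1(\mu,X)$ is \emph{dominated} by an integrable function
$\eta:\Omega\to[0,\infty)$ if, for each $x\in Y$, we have
$|Sx|\le\|x\|\,\eta$ a.e.
\end{definition}

\begin{lem}\label{fibres}
Let $Y$ be separable and let $S:Y\to L_1(\mu,X)$ be dominated by $\eta$.
There are operators $S_\omega:Y\to X$ with $\|S_\omega\|\le\eta(\omega)$ such
that, for each $x\in Y$, $S_\omega x=(Sx)(\omega)$ a.e. If
$\varphi\in L_1(\mu,X)^*$ has weak*-density $g$, then
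\begin{equation}\label{disint}
\varphi(Sx)=\int\langle S_\omega^*g(\omega),x\rangle\,d\mu(\omega)
\qquad(x\in Y).
\end{equation}
\end{lem}

\begin{proof}
Let $Y'$ be a countable dense $\mathbb Q$-linear subspace of $Y$, and choose a
representative of $Sx$ for each $x\in Y'$. Outside one null set, the map
$x\mapsto(Sx)(\omega)$ is $\mathbb Q$-linear on $Y'$ and bounded by
$\eta(\omega)\|x\|$. Let $S_\omega$ be its continuous extension, and put
$S_\omega=0$ on the null set. If $x_n\in Y'$ and $x_n\to x$, then
$S_\omega x_n\to S_\omega x$ for every $\omega$ and $Sx_n\to Sx$ in
$L_1(\mu,X)$. Hence $S_\omega x=(Sx)(\omega)$ a.e., and \eqref{disint}
follows.
\end{proof}

The next lemma is the usual Kadec--Pe{\l}czy\'nski argument.

\begin{lem}\label{KP}
Let $E$ be an order continuous K\"othe space, and let $(f_n)$ be a sequence in
$E(X)$ with $\|f_n\|_1\to0$. There are a subsequence $(f_{n_k})$ and
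disjointly supported $h_k\in E(X)$ with $\sum_k\|f_{n_k}-h_k\|<\infty$.
\end{lem}

\begin{proof}
By order continuity, $\|\chi_Af\|\to0$ as $\mu(A)\to0$ for each $f\in E(X)$.
So we can choose $n_1<n_2<\cdots$ such that the sets
$A_k=\{|f_{n_k}|>2^{-k}\}$ satisfy $\|\chi_{A_k}f_{n_j}\|\le2^{-k}$ for $j<k$.
Let $h_k$ be $f_{n_k}$ multiplied by the indicator of
$A_k\setminus\bigcup_{l>k}A_l$. Then
$\|f_{n_k}-h_k\|\le2^{-k}(\|\chi_\Omega\|_E+1)$.
\end{proof}

We describe compact spaces by trees. In this paper a \emph{tree} is a
countable partially ordered set $(\T,\preceq)$ with a least element, the
\emph{root}, such that:
\begin{itemize}
\item the predecessors of each node form a finite chain;
\item each node has either infinitely many immediate successors or none. In
the second case it is called a \emph{leaf}.
\end{itemize}
A subset $\cS\subset\T$ is a \emph{full subtree} if it contains the root, is
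closed under predecessors, and contains infinitely many immediate successors
of each of its nodes that is not a leaf of $\T$.

Let $\widehat\T$ be the set of nodes and infinite branches of $\T$. For
$t\in\T$, let $V_t\subset\widehat\T$ consist of the nodes $u\succeq t$ and the
branches through $t$. The sets $V_t$ and their complements generate a compact
metrizable topology on $\widehat\T$. Every neighbourhood of a node $t$
contains $V_u$ for all but finitely many immediate successors $u$ of $t$. If
$\T$ has no leaves, then $\widehat\T$ has no isolated points and is
homeomorphic to $\Delta$.

Put $v_t=\chi_{V_t}$. These functions span a dense subalgebra of
$C(\widehat\T)$. If $\cS\subset\T$ contains the root and $(a_t)_{t\in\cS}$ is
finitely supported, then
\begin{equation}\label{norm}
\Big\|\sum_{t\in\cS}a_tv_t\Big\|
=\max_{u\in\cS}\Big|\sum_{t\in\cS,\ t\preceq u}a_t\Big| .
\end{equation}
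Write $Y(\cS)$ for the closed linear span of $\{v_t:t\in\cS\}$. If $\cS$ is a
tree in the induced order, then \eqref{norm} identifies $Y(\cS)$ isometrically
with $C(\widehat\cS)$.

\section{Dominated operators on $C(K)$}

The following theorem makes Lemma~\ref{fibres} available for arbitrary
operators.

\begin{thm}\label{dom}
Let $\T$ be a tree and $T:C(\widehat\T)\to L_1(\mu,X)$ an operator. There is a
full subtree $\cS$ of $\T$ such that the restriction of $T$ to $Y(\cS)$ is
dominated.
\end{thm}

We may assume that $\|T\|\le1$ and that the root is not a leaf. Put
$K=\widehat\T$ and fix a metric on $K$. The proof rests on two lemmas. The
first says that most small-support perturbations do not decrease the pointwise
norm.

\begin{lem}\label{square}
Let $z_1,\dots,z_m\in C(K)$ have disjoint supports and norm at most $2$. For
every $f\in L_1(\mu,X)$,
$$\frac1m\sum_{l=1}^m\int\big(|f|-|f+Tz_l|\big)^+\,d\mu\le\frac4{\sqrt m}.$$
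\end{lem}

\begin{proof}
Fix $\omega$, and choose $x^*$ in the unit ball of $X^*$ with
$x^*(f(\omega))=\|f(\omega)\|$. The $l$-th integrand at $\omega$ is at most
$|b_l|$, where $b_l=x^*((Tz_l)(\omega))$. By the Cauchy--Schwarz and
Khintchine inequalities,
$$\frac1m\sum_l|b_l|\le\frac1{\sqrt m}\Big(\sum_lb_l^2\Big)^{1/2}
\le\frac2{\sqrt m}\operatorname*{Ave}_{\eps_l=\pm1}
\Big\|\sum_l\eps_l(Tz_l)(\omega)\Big\|.$$
The last expression does not involve $x^*$. Integrate it and use
$\|\sum_l\eps_lz_l\|\le2$.
\end{proof}

Let $F\subset K$ be finite and nonempty, and let $x$ be a locally constant
function on $K$ with $\|x\|\le1$. Put $U_k(F)=\{s\in K:\dist(s,F)<1/k\}$.
Denote by $\A_k(x,F)$ the set of locally constant functions $y$ such that
$$\|y\|\le1,\qquad y=x\text{ on }F,\qquad y=x\text{ outside }U_k(F).$$
These sets contain $x$ and decrease with $k$. The second lemma shows that, in
the limit, there is a pointwise largest function $|Ty|$ with $y\in\A_k(x,F)$.
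The idea of passing to an asymptotic maximizer is borrowed from James's proof
that $c_0$ is not distortable \cite{J}.

\begin{lem}\label{envelope}
There is a function $\xi=\xi(x,F)\in L_1(\mu)$ such that:
\begin{itemize}
\item[(a)] there are $y_k\in\A_k(x,F)$ with $|Ty_k|\to\xi$ in $L_1(\mu)$;
\item[(b)] the numbers
$$\delta_k(x,F)=\sup_{y\in\A_k(x,F)}\int(|Ty|-\xi)^+\,d\mu$$
decrease to $0$. In particular $|Tx|\le\xi$ a.e.
\end{itemize}
\end{lem}

\begin{proof}
Write $\A_k=\A_k(x,F)$ and $a=\lim_k\sup_{y\in\A_k}\|Ty\|_1$. Call a sequence
$(y_k)$ \emph{admissible} if $y_k\in\A_k$ for all $k$. Subsequences of
admissible sequences are admissible.

\smallskip
\noindent{\bf Claim.} If $(y_k)$ and $(y_k')$ are admissible and $\eps>0$,
there are arbitrarily large $k$ and $l>k$ with
$\int|Ty_k|\vee|Ty_l'|\,d\mu\le a+\eps$.

\smallskip
Take any $k_0$ so large that $\|Ty\|_1\le a+\eps/2$ on $\A_{k_0}$, and take
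$m$ with $8/\sqrt m\le\eps/2$. The support of $y_k-x$ is a clopen subset of
$U_k(F)\setminus F$, so it has positive distance from $F$. The same holds for
$y_k'-x$. Hence there are $k_0\le k_1<\dots<k_m<l_1<\dots<l_m$ such that the
$2m$ functions
$$z_i=y_{k_i}-x,\qquad z_j'=y_{l_j}'-x$$
have pairwise disjoint supports. Then $y_{ij}=x+z_i+z_j'$ belongs to
$\A_{k_0}$. Moreover,
$$|Ty_{k_i}|\vee|Ty_{l_j}'|\le|Ty_{ij}|
+\big(|Ty_{k_i}|-|Ty_{ij}|\big)^+
+\big(|Ty_{l_j}'|-|Ty_{ij}|\big)^+ .$$
Integrate and average over $i$ and $j$. Since
$y_{ij}=y_{k_i}+z_j'=y_{l_j}'+z_i$, Lemma~\ref{square} bounds the contribution
of each of the last two terms by $4/\sqrt m$. So the average is at most
$a+\eps$, and some pair $(k_i,l_j)$ satisfies the claim.

Now choose an admissible $(y_k)$ with $\|Ty_k\|_1\to a$, and put
$u_k=|Ty_k|$. We have
$$\|u_k-u_l\|_1=2\int u_k\vee u_l\,d\mu-\int u_k\,d\mu-\int u_l\,d\mu .$$
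Apply the claim with both sequences equal to a given subsequence of $(y_k)$.
It shows that no subsequence of $(u_k)$ is uniformly separated. Thus $\{u_k\}$
is totally bounded in $L_1(\mu)$. Passing to a subsequence, $u_k\to\xi$ with
$\int\xi\,d\mu=a$. This proves (a).

If (b) fails, there are $\eps>0$ and an admissible $(y_l')$ with
$$\int\xi\vee|Ty_l'|\,d\mu=a+\int(|Ty_l'|-\xi)^+\,d\mu>a+2\eps
\qquad\text{for all }l.$$
Then $\int u_k\vee|Ty_l'|\,d\mu>a+\eps$ for all large $k$ and all $l$,
contrary to the claim. The last assertion holds because $x\in\A_k$ for every
$k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dom}]
We first compare the functions $\xi$ for two finite sets. Suppose that
$x'\in\A_k(x,F)$ and that $F'$ is finite with $F\subset F'\subset U_k(F)$. For
large $j$ we have $U_j(F')\subset U_k(F)$, and therefore
$\A_j(x',F')\subset\A_k(x,F)$. Applying Lemma~\ref{envelope}(a) to $(x',F')$
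gives
\begin{equation}\label{step}
\int\big(\xi(x',F')-\xi(x,F)\big)^+\,d\mu\le\delta_k(x,F).
\end{equation}

We construct sets $F_0\subset F_1\subset\cdots$ of nodes, closed under
predecessors, where $F_0$ consists of the root and $F_n$ has $n+1$ elements.
By \eqref{norm}, restriction to $F_n$ is an isometry of $Y(F_n)$ onto
$\ell_\infty(F_n)$. Let $\E_n$ be the set of the $2^{n+1}$ functions in
$Y(F_n)$ with values $\pm1$. The unit ball of $Y(F_n)$ is $\conv\E_n$. Put
$$\xi_n=\max_{x\in\E_n}\xi(x,F_n).$$

Given $F_n$, select a node $t\in F_n$ that is not a leaf. These selections are
arranged so that every such node in $\bigcup_nF_n$ is selected infinitely
often. Choose $k$ with $\delta_k(x,F_n)\le8^{-n}$ for all $x\in\E_n$. Then
choose an immediate successor $u\notin F_n$ of $t$ with
$V_u\subset U_k(F_n)$, and put $F_{n+1}=F_n\cup\{u\}$.

Each $x'\in\E_{n+1}$ has the form $x+bv_u$ with $x\in Y(F_n)$. Since $V_u$ is
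disjoint from $F_n$, we have $x\in\E_n$ and $x'\in\A_k(x,F_n)$. Summing
\eqref{step} over $x'\in\E_{n+1}$, we obtain
$$\int(\xi_{n+1}-\xi_n)^+\,d\mu\le2^{n+2}\,8^{-n}.$$
Hence $\eta=\xi_0+\sum_n(\xi_{n+1}-\xi_n)^+$ is integrable, and
$\xi_n\le\eta$ for all $n$.

The set $\cS=\bigcup_nF_n$ is a full subtree. By Lemma~\ref{envelope}(b),
$|Tx|\le\eta$ a.e.\ for $x\in\E_n$. By convexity the same holds on the unit
ball of $Y(F_n)$, and by density on the unit ball of $Y(\cS)$.
\end{proof}

\section{Copies of $C[0,1]$ in $E(X)$}

We can now answer the question from the introduction.

\begin{thm}\label{main}
Let $E$ be an order continuous K\"othe space, for instance $L_p(\mu)$ with
$1\le p<\infty$. Then $E(X)$ contains a copy of $C[0,1]$ if and only if $X$
does.
\end{thm}

\begin{proof}
Only necessity needs proof. By Proposition~\ref{known}(i) there is an
isomorphic embedding $T:C(\Delta)\to E(X)$. Let $S$ be $T$ followed by the
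inclusion of $E(X)$ into $L_1(\mu,X)$. Apply Theorem~\ref{dom} to a tree
without leaves. A full subtree again has no leaves, so after restricting to an
isometric copy of $C(\Delta)$ we may assume that $S$ is dominated by some
$\eta$. Let $S_\omega:C(\Delta)\to X$ be given by Lemma~\ref{fibres}.

We identify $C(\Delta)^*$ with the space of measures on $\Delta$ and put
$$a(s,\omega)=\sup_{\|x^*\|\le1}\big|(S_\omega^*x^*)(\{s\})\big|
\qquad(s\in\Delta,\ \omega\in\Omega).$$
Let $e_{s,n}$ be the indicator of the set of points whose first $n$
coordinates agree with those of $s$. Then
$x^*(S_\omega e_{s,n})\to(S_\omega^*x^*)(\{s\})$ as $n\to\infty$. By the
Hahn--Banach theorem,
\begin{align*}
a(s,\omega)&=\sup_m\ \sup_{\|x^*\|\le1}\ \inf_{n\ge m}x^*(S_\omega e_{s,n})\\
&=\sup_m\ \dist\big(0,\conv\{S_\omega e_{s,n}:n\ge m\}\big).
\end{align*}
The distance can be computed with rational convex coefficients, and $e_{s,n}$
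depends on only finitely many coordinates of $s$. So $a$ is jointly
measurable.

\smallskip
\noindent{\bf Claim.} For every $s\in\Delta$,
$\int a(s,\omega)\,d\mu(\omega)>0$.

\smallskip
Suppose that $a(s,\cdot)=0$ a.e. Let $\varphi\in L_1(\mu,X)^*$ have
weak*-density $g$. By \eqref{disint} and dominated convergence, with majorant
$\|\varphi\|\eta$,
$$\lim_n\varphi(Se_{s,n})=\int(S_\omega^*g(\omega))(\{s\})\,d\mu(\omega)=0 .$$
Thus $(Se_{s,n})_n$ is weakly null in $L_1(\mu,X)$. By Mazur's theorem there
are successive convex blocks $x_k$ of $(e_{s,n})_n$ with $\|Sx_k\|_1\to0$.
By Lemma~\ref{KP} we may pass to a subsequence and find disjointly supported
$h_k\in E(X)$ with $C=\sum_k\|Tx_k-h_k\|<\infty$.

We have $1\ge x_1\ge x_2\ge\cdots\ge0$ and $x_k(s)=1$. Consequently, for every
$r$,
$$\Big\|\sum_{k\le r}x_k\Big\|=r\qquad\text{and}\qquad
\Big\|\sum_{k\le r}(-1)^kx_k\Big\|\le1 .$$
The norm of a disjoint sum in $E(X)$ does not depend on the signs, so
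$$\Big\|T\sum_{k\le r}x_k\Big\|
\le\Big\|\sum_{k\le r}(-1)^kh_k\Big\|+C\le\|T\|+2C .$$
This is impossible for large $r$, because $T$ is an isomorphic embedding. The
claim follows.

By the claim and Fubini's theorem, there is $\omega$ such that
$\{s:a(s,\omega)>0\}$ has positive $\lambda$-measure. In particular this set
is uncountable, and each of its points is an atom of some measure in
$S_\omega^*(X^*)$. A norm separable set of measures has only countably many
atoms altogether. Hence $S_\omega^*(X^*)$ is not norm separable. By
Proposition~\ref{known}(iv), $S_\omega$ is an isomorphism on a copy of
$C(\Delta)$, and so $X$ contains a copy of $C[0,1]$.
\end{proof}

\begin{remark}
A K\"othe space that is not order continuous contains $\ell_\infty$, and
hence $C[0,1]$. So for every K\"othe space $E$ and every $X\ne\{0\}$, the
space $E(X)$ contains a copy of $C[0,1]$ if and only if $E$ or $X$ does.
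\end{remark}

Emmanuele \cite{E} showed that a copy of $c_0$ in $X$ gives a complemented
copy in $L_p(\mu,X)$ when $\mu$ is not purely atomic. His device of
multiplying coordinates by Rademacher functions also appears in
\cite[Proposition~5.4]{Ra}. Replacing it by random translations gives the
following result.

\begin{cor}
Let $E$ be an order continuous K\"othe space, and suppose that $\mu$ is not
purely atomic. The following are equivalent:
\begin{enumerate}
\item $X$ contains a copy of $C[0,1]$;
\item $E(X)$ contains a copy of $C[0,1]$;
\item $E(X)$ contains a complemented copy of $C[0,1]$.
\end{enumerate}
\end{cor}

\begin{proof}
In view of Theorem~\ref{main}, it remains to prove (1)$\Rightarrow$(3). Let
$Q:C(\Delta)\to X$ be an isomorphic embedding. Since $L_\infty(\lambda)$ is
injective, there is an operator $R:X\to L_\infty(\lambda)$ such that $RQ$ is
the natural inclusion. Choose a set $A$ of positive measure on which $\mu$ is
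atomless, and a measurable $\theta:A\to\Delta$ that maps $\mu|_A$ to
$\mu(A)\lambda$. Let $\tau_s$ denote translation by $s\in\Delta$.

Define $J:C(\Delta)\to E(X)$ by $(Jx)(\omega)=Q\tau_{\theta(\omega)}x$ on $A$
and $Jx=0$ off $A$. For $f\in L_1(\mu,X)$ put
$$Pf=\frac1{\mu(A)}\int_A\tau_{\theta(\omega)}Rf(\omega)\,d\mu(\omega),$$
a Bochner integral in $L_1(\lambda)$. Then
$\|Pf\|_\infty\le\mu(A)^{-1}\|R\|\,\|f\|_1$. If $f=\chi_By$, then $Pf$ is the
convolution of $Ry\in L_\infty(\lambda)$ with a function in $L_1(\lambda)$, so
it is continuous. By density, $P$ maps $L_1(\mu,X)$, and hence $E(X)$,
boundedly into $C(\Delta)$. Finally $PJx=x$, because $\tau_s\tau_s$ is the
identity.
\end{proof}

\section{Copies of $C(K)$ for countable $K$}

For countable $K$, Rosenthal's theorem is no longer available, and we
construct the copy of $C(K)$ in $X$ directly.

\begin{thm}\label{all}
Let $E$ be a K\"othe space that contains no copy of $c_0$, for instance
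$L_p(\mu)$ with $1\le p<\infty$. Let $K$ be an infinite compact metric space.
Then $E(X)$ contains a copy of $C(K)$ if and only if $X$ does.
\end{thm}

Let $\T$ be a tree without infinite branches. Define the rank of a leaf to be
$0$. Define the rank of any other node by $r(t)=\sup_u(r(u)+1)$, where $u$
runs over the immediate successors of $t$. The rank of $\T$ is the rank of its
root. We call $\T$ \emph{regular} if, at each node $t$, every infinite set of
immediate successors gives the same supremum. The following facts are proved
by induction on the rank.
\begin{itemize}
\item A full subtree of a regular tree is regular and has the same rank.
\item In a regular tree, $r(t)$ is the Cantor--Bendixson rank of $t$ in
$\widehat\T=\T$. So a regular tree of rank $\beta$ is homeomorphic to
$K_\beta$.
\item There is a regular tree $\T_\beta$ of every countable rank $\beta$. For
$\beta>0$, place the trees $\T_{\beta_k}$ above a new root, where $(\beta_k)$
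is nondecreasing and $\sup_k(\beta_k+1)=\beta$.
\item If every leaf of a regular tree of rank $\beta$ is identified with the
root of a copy of $\T_\gamma$, the result is regular of rank $\gamma+\beta$.
In particular, stacking $k$ layers of copies of $\T_\gamma$ in this way gives
a regular tree of rank $\gamma\cdot k$.
\end{itemize}

We also need a pigeonhole principle. Stabilization arguments of this kind are
standard for operators on $C(K)$; see \cite{B3,R2}.

\begin{lem}\label{colour}
If the leaves of a tree without infinite branches are coloured with finitely
many colours, then there is a full subtree whose leaves all have the same
colour.
\end{lem}

\begin{proof}
We use induction on the rank. Above each immediate successor of the root,
choose a full subtree whose leaves have one colour. Then keep infinitely many
of these subtrees that have the same colour.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
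The space $E$ is order continuous, since it contains no copy of $\ell_\infty$.
By Theorem~\ref{main} and Proposition~\ref{known}, we may assume that
$K=K_\beta$ with $\beta=\omega_0^\alpha$, and that $E(X)$ contains a copy of
$C(K)$.

Choose a nondecreasing sequence $(\beta_k)_{k\ge1}$ with
$\sup_k(\beta_k+1)=\beta$. Let $\T$ be the tree whose root has immediate
successors $o_1,o_2,\dots$, where $o_k$ is the root of a stack of $k$ layers
of copies of $\T_{\beta_k}$. Since $\beta=\omega_0^\alpha$, we have
$\beta_k\cdot k<\beta$. So $\T$ is regular of rank $\beta$, and there is an
isomorphic embedding $T:C(\T)\to E(X)$. Let $S$ be $T$ followed by the
inclusion into $L_1(\mu,X)$.

\smallskip
\noindent{\bf Step 1: reduction to a dominated embedding.}
There is $m$ such that $S$ is bounded below on the span of
$\{v_t:t\succeq o_k\text{ for some }k\ge m\}$. Otherwise we could choose
disjointly supported norm one functions $x_n$ with $\|Sx_n\|_1\to0$. By
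Lemma~\ref{KP} and the principle of small perturbations, some disjointly
supported sequence $(h_n)$ in $E(X)$ would be equivalent to the unit vector
basis of $c_0$. So would the sequence $(|h_n|)$ in $E$, which is excluded.

Discard the nodes $t\succeq o_k$ with $k<m$, apply Theorem~\ref{dom}, and call
the resulting full subtree $\T$ again. The immediate successors of its root
are the $o_k$ with $k$ in an infinite set $N$. Now $S$ is dominated on $C(\T)$
by some $\eta$. Also, there is $c>0$ such that $\|Sx\|_1\ge c\|x\|$ on the
closed span $Y_0$ of the functions $v_t$ with $t$ different from the root. Let
$S_\omega$ be given by Lemma~\ref{fibres}.

\smallskip
\noindent{\bf Step 2: measures attached to the leaves.}
For each leaf $t$, the Hahn--Banach theorem gives $\varphi_t\in L_1(\mu,X)^*$
with $\|\varphi_t\|\le1/c$ and $\varphi_t(Sx)=x(t)$ for $x\in Y_0$. Let $g_t$
be its weak*-density, and put
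$$\nu_{t,\omega}=S_\omega^*g_t(\omega).$$
This is a measure on the countable set $\T$, of norm at most $\eta(\omega)/c$.
Its value on each clopen set, and hence on each point, is measurable in
$\omega$. By \eqref{disint},
\begin{equation}\label{mean}
\int\nu_{t,\omega}(V_u)\,d\mu(\omega)=1
\qquad\text{if $u\preceq t$ and $u$ is not the root.}
\end{equation}
The positive measures
$$\bar\nu_t(B)=\int|\nu_{t,\omega}|(B)\,d\mu(\omega)\qquad(B\subset\T)$$
have total mass at most $M=\|\eta\|_1/c$. We remove from $N$ all $k<8M$.

\smallskip
\noindent{\bf Step 3: choosing one layer in each stack.}
Fix $k\in N$. For a leaf $t\succeq o_k$, let
$$o_k=u_0(t)\preceq u_1(t)\preceq\dots\preceq u_k(t)=t$$
be the nodes below $t$ at which the $k$ layers begin and end. The sets
$V_{u_j(t)}\setminus V_{u_{j+1}(t)}$, $0\le j<k$, are disjoint. So one of them
has $\bar\nu_t$-measure at most $M/k\le1/8$. By Lemma~\ref{colour}, the same
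$j$ works for all leaves of some full subtree $\cS_k$ of the stack above
$o_k$.

Fix one leaf $t$ of $\cS_k$, and put $w_k=u_j(t)$ and $W_k=V_{w_k}$. Let
$\R_k$ consist of the nodes of $\cS_k$ in the copy of $\T_{\beta_k}$ that has
root $w_k$ and lies in layer $j+1$. Then $\R_k$ is a regular tree of rank
$\beta_k$. For each leaf $u$ of $\R_k$, choose a leaf $t(u)\succeq u$ of
$\cS_k$ and put $m_u=\bar\nu_{t(u)}$. We have $u_j(t(u))=w_k$ and
$u_{j+1}(t(u))=u$, so
\begin{equation}\label{inside}
m_u(W_k\setminus V_u)\le1/8 .
\end{equation}

\smallskip
\noindent{\bf Step 4: separating the stacks.}
The sets $W_k$ are pairwise disjoint. For $L\subset N$ write
$W_L=\bigcup_{k\in L}W_k$. We show that, after replacing the $\R_k$ by full
subtrees, there is an infinite $L\subset N$ such that
\begin{equation}\label{outside}
m_u(W_{L\setminus\{k\}})\le1/8
\qquad\text{for all $k\in L$ and all leaves $u$ of $\R_k$.}
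\end{equation}
The argument adapts Kupka's proof of Rosenthal's disjointification lemma
\cite{Ku}.

Suppose that $L$ is infinite and that $m_u(W_L)\le M'$ for all $k\in L$ and
all leaves $u$ of $\R_k$. This holds initially with $L=N$ and $M'=M$. Split
$L$ into infinite sets $L_1,L_2,\dots$. For $k\in L_i$, use
Lemma~\ref{colour} to shrink $\R_k$ so that the inequality
$m_u(W_{L_i\setminus\{k\}})\le1/8$ holds either at all its leaves or at none.

If for some $i$ the first alternative occurs for every $k\in L_i$, then $L_i$
satisfies \eqref{outside}. Otherwise choose, for each $i$, some $k_i\in L_i$
for which the second alternative occurs, and put $L'=\{k_i:i\in\N\}$. Since
$L'$ is disjoint from $L_i\setminus\{k_i\}$, we have $m_u(W_{L'})\le M'-1/8$
at every leaf $u$ of $\R_{k_i}$. We then repeat the argument with $L'$. The
bound $M'$ can drop by $1/8$ only finitely often, so we reach
\eqref{outside}.

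\smallskip
\noindent{\bf Step 5: choosing the point $\omega$.}
Let $\R$ consist of the root of $\T$ and the trees $\R_k$, $k\in L$, with the
order inherited from $\T$. It is a regular tree of rank $\beta$. For a leaf
$u$ of $\R$, put
$$q_u(\omega)=\big|\nu_{t(u),\omega}(V_u)\big|
-|\nu_{t(u),\omega}|(W_L\setminus V_u),\qquad A_u=\{q_u\ge1/2\}.$$
By \eqref{mean}, \eqref{inside} and \eqref{outside}, we have
$\int q_u\,d\mu\ge3/4$. Since $q_u\le\eta/c$, it follows that
\begin{equation}\label{large}
\int_{A_u}\eta\,d\mu\ge c/4 .
\end{equation}

For the other nodes $u$ of $\R$, define $A_u$ by induction on the rank: it is
the set of $\omega$ that belong to $A_{u'}$ for infinitely many immediate
successors $u'$ of $u$ in $\R$. By Fatou's lemma for the finite measure
$\eta\,d\mu$, inequality \eqref{large} holds at every node. In particular we
can fix $\omega$ in the set attached to the root. Let $\R'$ be the set of
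$u\in\R$ such that $\omega\in A_{u'}$ for all $u'\in\R$ with $u'\preceq u$.
This is a full subtree of $\R$.

Let $Z$ be the closed span of the functions $v_u$ with $u\in\R'$ different
from the root. By \eqref{norm}, $Z$ is isometric to a hyperplane of
$C(K_\beta)$. By Proposition~\ref{known}(iii), it is a copy of $C(K)$.

Let $x$ be a finite linear combination of the functions spanning $Z$. The
maximum in \eqref{norm} is attained at a leaf of $\R'$. Indeed, any other node
of $\R'$ has an immediate successor at and above which all coefficients of $x$
vanish, and we may move to a leaf above that successor. So there is a leaf $u$
of $\R'$ with $|x(u)|=\|x\|$. The function $x$ is constant on $V_u$ and
vanishes outside $W_L$. Therefore
$$\frac1c\|S_\omega x\|\ge\big|\langle\nu_{t(u),\omega},x\rangle\big|
\ge q_u(\omega)\|x\|\ge\frac12\|x\| .$$
Thus $S_\omega$ is an isomorphism of $Z$ into $X$.
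\end{proof}

\begin{remark}
The assumption on $E$ in Theorem~\ref{all} cannot be dropped, as is seen by
taking $X=\mathbb R$ and $K$ a convergent sequence. The proofs above do not
decide whether, for $1<p<\infty$, a copy of $L_1[0,1]$ in $L_p(\mu,X)$ forces
one in $X$.
\end{remark}

\end{document}
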